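# Constant Loss and the Value of Waiting in Freight Transportation Marketplaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the freight platform of Chen, Kim, Wang and Wang (2021), which prices loads for shippers and procures transportation from carriers with multinomial logit (MNL) preferences. In a market of size $\theta$, their posted price and hybrid mechanisms lose $O(\sqrt\theta)$ per period against a fluid benchmark. We give a hybrid mechanism that loses $O(1)$ and keeps only $O(\sqrt\theta)$ carriers waiting for a confirmation. When the demand constraints have positive shadow prices, we obtain two sharp results. First, if at most $m$ carriers may wait on average, the smallest loss of a sequentially incentive compatible mechanism is $\kappa\ln^+(\theta/(1+m)^2)+O(1)$, with $\kappa$ explicit. Second, for smooth revenue curves, the smallest loss over all Bayesian incentive compatible mechanisms converges to an explicit constant $\Gamma$. We construct a mechanism that attains this limit, so its total profit per period is within $o(1)$ of the optimum.

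## 1. Introduction

Digital freight platforms sell truckload transportation to shippers and buy it from independent carriers. A carrier who accepts a posted price knows at once which load he will haul. A carrier who bids has to wait, and the platform can use the delay to learn about the rest of the market. Many platforms offer both channels.

Chen et al. (2021) compare these designs in a network where carriers relocate as they haul loads. They show that a static posted price mechanism, SP, earns within $O(\sqrt\theta)$ of a fluid upper bound when supply and demand are scaled by $\theta$. Their hybrid mechanism, HYB, earns at least as much as SP, and on one instance it earns $\Omega(\sqrt\theta)$ more. This locates the optimal profit only within an interval of length $O(\sqrt\theta)$.

Our aim is to find the optimal profit up to a vanishing additive error, and to determine how much waiting is needed to approach it.

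### 1.1. Contributions

We call the shortfall of long-run average profit from the fluid bound the *loss*. A lane is *binding* if its demand constraint has a positive shadow price. This holds whenever the penalty for an unmatched load is at least the shipper's price.

- **Constant loss.** A hybrid of instant bookings and standby contracts has loss $O(1)$, and only $O(\sqrt\theta)$ carriers wait. No nondegeneracy assumption is needed, and shipper prices stay fixed (Theorem 2).

- **The trade-off between profit and waiting.** If all lanes bind and at most $m$ carriers may wait on average, the smallest loss is $\kappa\ln^+(\theta/(1+m)^2)+O(1)$, uniformly in $m$ (Theorems 1 and 2). In particular, the best hybrid mechanism beats the best dynamic posted prices by $\kappa\ln\theta+O(1)$.

- **The optimal profit up to $o(1)$.** If revenue curves are also smooth, the optimal profit is $\theta\gamma^{\mathsf{FA}}-\Gamma+o(1)$, and an explicit mechanism attains it (Theorem 3). The optimum ranges over state-dependent shipper prices and all randomized mechanisms in which carriers report their whole cost vectors.

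### 1.2. Literature Review

**Freight marketplaces.** The closest work is Chen et al. (2021), from which we take the model and the fluid program. We know of no guarantee better than $O(\sqrt\theta)$ for their model. Kaminsky et al. (2026) obtain square-root regret in a different freight problem with contract and spot supply.

**Dynamic pricing.** For a fixed inventory, static prices have square-root loss (Gallego and van Ryzin 1994) and re-solving has logarithmic loss (Jasin 2014, Ao et al. 2026). Wang and Wang (2020) show that the logarithmic gap to the fluid bound is unavoidable for posted prices, although a hindsight benchmark is within a constant of that bound. Bray (2019) gives related results for multisecretary problems. Our pricing step is the re-solving rule of this literature, so logarithmic order at $m=0$ is to be expected. What we add is the dependence on $m$, with matching coefficients, in a network with strategic carriers. Our lower bound uses martingale multipliers, in the spirit of Brown et al. (2010).

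**Flexibility and delay.** Our contracts are procurement versions of callable products (Gallego et al. 2008) and flexible products (Gallego and Phillips 2004). Elmachtoub et al. (2015) and Freund et al. (2023) show that square-root amounts of flexibility suffice to balance inventories. Xie et al. (2026) study the benefit of delaying online decisions. In our setting flexibility is bought from privately informed carriers, and the odds promised to them are honored exactly.

**Mechanism design.** Lotteries can outperform item prices for unit-demand agents (Briest et al. 2009), so a bound for all mechanisms needs more than the one-dimensional theory of Myerson (1981). We integrate along paths in the type space, following Rochet and Choné (1998) and especially Haghpanah and Hartline (2014). Lemma 1 carries out their method in closed form for MNL costs. El Housni et al. (2025) study a different pricing problem with opaque products under MNL.

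## 2. Model

The network has nodes $\mathcal N$ and lanes $\mathcal E$, with at least one lane leaving each node. The state at the start of a period is $(S,D)$, where $S_i$ counts carriers at node $i$ and $D_{ij}$ counts loads on lane $(i,j)$. Primes denote the next period. The market size is $\theta\ge1$.

A carrier $s$ at node $i$ has private opportunity costs
$$C^s_j=\alpha_{ij}-\epsilon^s_j+\epsilon^s_0 ,$$
where the $\epsilon$'s are independent standard Gumbel variables, drawn afresh each period. Money is measured so that the price sensitivity $\beta$ of Chen et al. equals one. A carrier maximizes his expected payment minus cost in the current period.

### 2.1. The Platform's Mechanism

A stationary policy maps each state to a shipper-side and a carrier-side decision.

**Shipper side.** The platform chooses rates $d_{ij}\in[0,\bar d]$ by charging prices $r_{ij}(d_{ij})$, where $r_{ij}$ is strictly decreasing. It earns $\theta R_{ij}(d_{ij})$, where $R_{ij}(d)=d\,r_{ij}(d)$ is continuous and concave. Given the state, the demands $D'_{ij}\sim\text{Poisson}(\theta d_{ij})$ are independent of each other and of the carrier side.

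**Carrier side.** Carriers arrive one at a time, in an order independent of their costs, and report cost vectors. The mechanism may randomize. It gives carrier $s$ a payment $P^s$ and an allocation $A^s$, which is either zero or the unit vector of a lane leaving his node. The number $Y_{ij}$ assigned to a lane can never exceed $D_{ij}$. Each unmatched load expires at a penalty $b_{ij}$. We write $P_i$ for the total payment at node $i$.

A carrier who hauls on $(i,j)$ is available at $j$ in the next period with probability $q_{ij}\in[0,1)$, independently. All other carriers leave. In addition, $\text{Poisson}(\theta\lambda_j)$ new carriers enter at $j$, with $\lambda_j>0$.

### 2.2. Stability, Incentives and Waiting

Under any policy, the empty state is reached in two periods with probability bounded away from zero. The chain therefore has a unique stationary law. Since returning carriers are at most the previous period's loads, all moments of $S/\theta$ and $D/\theta$ under this law are bounded, uniformly in $\theta$ and the policy. The long-run average profit is the stationary mean
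$$\gamma^\pi(\theta)=\mathbb E\Big[\sum_{ij}\big(\theta R_{ij}(d_{ij})-b_{ij}(D_{ij}-Y_{ij})\big)-\sum_iP_i\Big].$$

A policy is *incentive compatible* (IC) and *individually rational* (IR) if, given the state and his own costs, a carrier maximizes his expected utility by reporting truthfully when the others do, and this utility is nonnegative. Let $\gamma^*(\theta)$ be the supremum of profit over such policies.

A policy is *sequentially* IC and IR if the same holds conditionally on everything that happened before the carrier arrived. Dynamic posted prices and dominant-strategy auctions are examples. A carrier *waits* if his allocation is not made final on arrival. Let $\gamma^*_m(\theta)$ be the supremum of profit over sequentially IC and IR policies under which at most $m$ carriers wait per period in expectation.

Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the instance, but not on $\theta$, $m$ or the policy. We write $\ln^+v=\max(\ln v,0)$.

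## 3. Fluid Approximation and Profit Benchmark

### 3.1. The Fluid Model

When a node is fixed, we drop its index and number its lanes $1,\dots,k$. For $x\ge0$, write $|x|=\sum_jx_j$ and $x_0=1-|x|$. The Euclidean norm is $\|\cdot\|$. For $x$ in the interior of the simplex, define
$$p_j(x)=\alpha_j+\ln(x_j/x_0),\qquad c(x)=p(x)\cdot x,\qquad W(x)=|x|/x_0 .$$
Posting $p(x)$ gives choice probabilities $x$ and expected payment $c(x)$. We extend $c$ to the boundary by limits. Let $H=\nabla^2c$ and $\Sigma(x)=\operatorname{diag}(x)-xx^\top$. Direct calculation gives
$$\nabla c(x)=p(x)+x_0^{-1}\mathbf 1,\qquad c(x)=\nabla c(x)\cdot x-W(x),\tag{1}$$
$$H(x)=\operatorname{diag}(1/x_j)+(x_0^{-1}+x_0^{-2})\mathbf 1\mathbf 1^\top\succeq I,\qquad \operatorname{tr}\big(H(x)\Sigma(x)\big)=k+W(x).\tag{2}$$

The fluid program of Chen et al. can be written as
$$\begin{aligned}\gamma^{\mathsf{FA}}=\max_{d,y,\bar\lambda}\ &\sum_{ij}\big(R_{ij}(d_{ij})-b_{ij}(d_{ij}-y_{ij})\big)-\sum_i\bar\lambda_i\,c_i(y_i/\bar\lambda_i)\\
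\text{s.t. }&\bar\lambda_j=\lambda_j+\sum_iq_{ij}y_{ij},\qquad 0\le y\le d\le\bar d,\qquad |y_i|\le\bar\lambda_i .\end{aligned}$$
Fix an optimal solution, and put $x_i^*=y_i^*/\bar\lambda_i^*$ and $p_i^*=p(x_i^*)$. Each $x_i^*$ is interior, because $\partial_jc\to-\infty$ as $x_j\to0$ and $c\to\infty$ as $x_0\to0$.

The program is concave with linear constraints. Hence there are multipliers $\mu_i$ and $\nu_{ij}\ge0$ with
$$\eta_{ij}:=b_{ij}+q_{ij}\mu_j-\nu_{ij}=\partial_jc_i(x_i^*),\qquad \mu_i=W(x_i^*),\qquad \nu_{ij}(d^*_{ij}-y^*_{ij})=0,\tag{3}$$
such that $d^*$ maximizes
$$\tilde R(d)=\sum_{ij}\big(R_{ij}(d_{ij})-(b_{ij}-\nu_{ij})d_{ij}\big).$$

Lane $(i,j)$ is *binding* if $\nu_{ij}>0$.

**Remark 1.** A lane with $b_{ij}\ge r_{ij}(d^*_{ij})$ is binding. Otherwise $d^*_{ij}>0$ would maximize $d\,(r_{ij}(d)-b_{ij})$, whereas every smaller positive rate does strictly better. Thus all lanes bind if an unmatched load costs the platform at least a refund.

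### 3.2. Virtual Costs and the Loss of a Policy

Fix an interior $x$, and abbreviate $p=p(x)$ and $W=W(x)$. For a carrier with costs $C$, define
$$t_j=C_j-p_j,\qquad t=\min_jt_j,\qquad \psi(t)=t+1+We^t,\qquad g(v)=v-1+e^{-v}.$$
We call $t$ his *score*, and the minimizing lane his *best lane*. Note that $0\le g(v)\le v^2/2$ for $v\ge0$.

**Lemma 1.** *The score has distribution function $F(t)=We^t/(1+We^t)$. The best lane is independent of the score and equals $j$ with probability $x_j/|x|$. If $a(C)$ and $P(C)$ are a carrier's expected allocation and payment under an IC and IR rule, then*
$$\mathbb EP\ \ge\ \mathbb E\sum_ja_j\big(p_j+\psi(t)+g(t_j-t)\big).\tag{4}$$
*Equality holds if his utility tends to zero as all his costs tend to infinity. Moreover, $\mathbb EP\ge c(\mathbb Ea)$.*

The last statement says that no lottery procures a given mean allocation more cheaply than posted prices. Equation (4) also shows that moving a nearly indifferent carrier to another lane is very cheap, because $g$ vanishes to second order. Section 5.2 exploits this.

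Define the loss at node $i$ in a given state by
$$L_i=\mathbb E\big[\mu_iS_i-\eta_i\cdot Y_i+P_i+\nu_i\cdot(D_i-Y_i)\ \big|\ S,D\big].$$
Also let $B_i(x)=c_i(x)-\eta_i\cdot x+\mu_i$. By (1) and (3), $B_i$ is convex and has minimum value zero at $x_i^*$.

**Proposition 1.** *Every IC and IR policy satisfies*
$$\theta\gamma^{\mathsf{FA}}-\gamma^\pi(\theta)=\theta\,\mathbb E\big[\tilde R(d^*)-\tilde R(d)\big]+\sum_i\mathbb EL_i,\tag{5}$$
*and $L_i\ge\nu_i\cdot\mathbb E[D_i-Y_i\mid S,D]\ge0$ in every state.*

In particular, the fluid upper bound of Chen et al. remains valid when carriers report whole cost vectors. All proofs are in the appendix.

## 4. Posted Price Mechanisms and Limited Waiting

Neither SP nor HYB ever pays less than $p^*$ for a load. Our first observation is that this floor must be given up.

**Proposition 2.** *Suppose all lanes bind. An IC and IR policy that always sets $d=d^*$ and pays $P_i\ge p_i^*\cdot Y_i$ has loss $\Omega(\sqrt\theta)$.*

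Dynamic prices do better, but instant decisions still have a cost. To state it, take the principal submatrix of $H(x_i^*)^{-1}$ on the binding lanes, invert it, and pad it with zeros. Call the result $G_i$, and put
$$\underline\kappa=\frac12\sum_i\operatorname{tr}\big(G_i\Sigma(x_i^*)\big),\qquad \kappa=\frac12\Big(|\mathcal E|+\sum_i\mu_i\Big).$$
Then $\underline\kappa>0$ if some lane binds. By (2), $\underline\kappa=\kappa$ if all lanes bind.

**Theorem 1.** *For every instance and all $m\ge0$,*
$$\theta\gamma^{\mathsf{FA}}-\gamma_m^*(\theta)\ \ge\ \underline\kappa\,\ln^+\frac{\theta}{(1+m)^2}-O(1).$$

The intuition is as follows. With $\ell$ carriers still to come, correcting one random booking through prices costs order $1/\ell$. A group of $m$ waiting carriers can absorb the fluctuations of only about $m^2$ arrivals. The terms with $m^2<\ell<\theta$ remain.

## 5. Hybrid Mechanisms

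Our two mechanisms share a safeguard. Let $\hat D_{ij}=D_{ij}$ on binding lanes, and $\hat D_{ij}=\min(D_{ij},\lfloor\theta y^*_{ij}\rfloor)$ on the others. Fix a small $\delta>0$ such that the closed ball of radius $3\delta$ about each $x_i^*$ lies in the interior of the simplex. Node $i$ is *regular* if
$$\theta\bar\lambda_i^*/2\le S_i\le2\theta\bar\lambda_i^*\qquad\text{and}\qquad\|\hat D_i/S_i-x_i^*\|\le\delta .$$
At an irregular node, the platform posts $p^*_{ij}$ on each lane until $\hat D_{ij}$ loads are booked. It remains to describe a regular node with $n=S_i$ carriers.

### 5.1. Standby Contracts

A *standby contract* names a lane and a price. Its holder is called at the end of the period with probability $1/2$, and he hauls and is paid only if called.

The mechanism $\mathsf{SB}(m)$ sets $d=d^*$. It keeps a current call probability for each standby holder, initially $1/2$. Let $\rho$ be $\hat D$ minus the instant bookings and the call probabilities, lane by lane. With $\ell$ carriers still to arrive, let $z=\rho/\ell$. Each arrival is handled by one of three steps.

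- **Pricing.** Post $p(z)$.
- **Recruiting with parameter $\varepsilon$.** Let $p^\pm=p((1\pm\varepsilon)z)$. Offer instant booking at $(p^++p^-)/2$ and standby contracts at $p^+$.
- **Hedging.** Post $p(z)$. Suppose the current round has recruited $N_j$ holders on lane $j$, with total call probability $f_j$. After the arriving carrier chooses $A$, replace $f_j$ by $f_j-(A_j-z_j)$, and give each of these holders call probability $f_j/N_j$. This leaves $z$ unchanged.

Let $K_0$ and then $\ell_0$ be sufficiently large constants, and put $n_0=(m/(7K_0|\mathcal N|))^2$. The mechanism uses pricing steps while $\ell>n_0$, and then proceeds in rounds.

A round that starts at $\ell=\ell'$ makes $\lceil\ell'/2\rceil$ recruiting steps with $\varepsilon=K_0/\sqrt{\ell'}$. It then makes hedging steps as long as $1\le f_j\le N_j-1$ for all $j$. When this condition fails, the round's call probabilities are frozen and a new round starts.

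As soon as $\ell\le\ell_0$ or $\|z-x^*\|>2\delta$, the node closes and turns away all later arrivals. On each lane the final call probabilities are laid end to end as intervals. A holder is called if his interval meets $U+\mathbb Z$, where $U$ is uniform on $[0,1]$.

**Theorem 2.** *For every instance and all $m\ge0$, $\mathsf{SB}(m)$ is feasible, sequentially IC and ex post IR. At most $m$ carriers wait per period in expectation, and*
$$\theta\gamma^{\mathsf{FA}}-\gamma^{\mathsf{SB}(m)}(\theta)\ \le\ \kappa\,\ln^+\frac{\theta}{(1+m)^2}+O(1).$$
*In particular, $\mathsf{SB}(\sqrt\theta)$ has loss $O(1)$.*

Since $p^+-p^-$ is the same on all lanes, a carrier's best lane does not depend on the contract. Thus $\mathsf{SB}(m)$ keeps the two-stage structure of Chen et al., in which a carrier picks a lane by MNL and then picks a channel. The mechanism $\mathsf{SB}(0)$ uses posted prices only. Theorems 1 and 2 now give the following.

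**Corollary 1.** *If all lanes bind, then uniformly in $m\ge0$,*
$$\gamma^*_m(\theta)=\theta\gamma^{\mathsf{FA}}-\kappa\ln^+\frac{\theta}{(1+m)^2}+O(1).$$
*If at least one lane binds, then $\theta\gamma^{\mathsf{FA}}-\gamma^*_{m(\theta)}(\theta)$ stays bounded as $\theta\to\infty$ if and only if $m(\theta)=\Omega(\sqrt\theta)$.*

### 5.2. Flexible Contracts and a Pooled Auction

We now identify the optimal constant.

**Assumption 1.** All lanes bind. Each $d^*_{ij}$ is below $\bar d$, and $R_{ij}$ is twice continuously differentiable near $d_{ij}^*$ with $R_{ij}''(d^*_{ij})<0$.

Define
$$J=\operatorname{diag}\big(-R''_{ij}(d^*_{ij})\big),\qquad M=\operatorname{blockdiag}\big(H(x_i^*)/\bar\lambda_i^*\big),\qquad V=\operatorname{diag}\Big(\lambda_j+\sum_iq_{ij}(1-q_{ij})d^*_{ij}\Big).$$
Let $X$ and $Q$ be the linear maps $(X\sigma)_{ij}=x^*_{ij}\sigma_i$ and $(Qz)_j=\sum_iq_{ij}z_{ij}$. Write $\|v\|_M^2=v^\top Mv$. Consider the Riccati equation
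$$\|z\|_\Pi^2=\min_u\big\{\|u\|^2_{J+\Pi}+\|u-XQz\|_M^2\big\}\qquad\text{for all }z.\tag{6}$$
Iterating (6) from zero gives an increasing sequence of matrices, bounded by the choice $u=0$. Its limit $\Pi\succeq0$ solves (6), and the minimizer is $u=\Phi z$ with $\Phi=(J+\Pi+M)^{-1}MXQ$. Put
$$\Gamma=\sum_i\frac1{2x^*_{i0}}+\frac12\operatorname{tr}\big((M+\Pi)\operatorname{diag}(d^*)\big)+\frac12\operatorname{tr}\big(X^\top MXV\big),\tag{7}$$
where $x^*_{i0}=1-|x_i^*|$.

The mechanism $\mathsf{FLEX}$ is defined for large $\theta$. It sets $d=d^*+\Phi(D/\theta-d^*)$ if this vector lies in $[0,\bar d]^{\mathcal E}$, and $d=d^*$ otherwise. At a regular node, let
$$x=D/n,\qquad n_1=\lfloor n^{0.9}\rfloor,\qquad\varepsilon=n^{-1/3},\qquad h=n^{0.55}.$$

1. **Posted menu.** The first $n_1$ carriers may book at $p(x)$, leave, or join one of the pools $j=2,\dots,k$. A member of pool $j$ hauls on lane $1$ or lane $j$, each with probability $1/2$, at that lane's price plus $\varepsilon$. Let $N_j$ be the size of pool $j$. If some $N_j<2h$, the node closes and pool members are assigned by fair coins.

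2. **Pooled auction.** Let $\rho$ be $D$ minus the expected allocations promised in step 1. Then $T=|\rho|$ is an integer. Put $\tilde x=\rho/(n-n_1)$, and score the remaining carriers at prices $p(\tilde x)$. The $T$ lowest scores win. A winner is served if the best-lane counts of the *other* winners are within $h-1$ of $\rho$ in every coordinate. He then hauls on his best lane $j$ for $p_j(\tilde x)+t_{(T+1)}$, where $t_{(T+1)}$ is the lowest losing score. Independently, with probability $n^{-2}$, the auction is cancelled and no winner is served.

3. **Resolving the pools.** Let $Z$ be the best-lane counts of all winners. Let $\Omega_0$ be the event that the auction is cancelled or $\|Z-\rho\|_\infty>h$. Outside $\Omega_0$, send a uniformly random set of $N_j/2-(Z_j-\rho_j)$ members of pool $j$ to lane $j$. On $\Omega_0$, send each member to lane $j$ with probability $1/2-\mathbb E[Z_j-\rho_j\mid\Omega_0,\text{step 1}]/N_j$. All other members go to lane $1$.

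**Theorem 3.** *Under Assumption 1, $\mathsf{FLEX}$ is feasible and sequentially IC and IR for all large $\theta$, and*
$$\lim_{\theta\to\infty}\big(\theta\gamma^{\mathsf{FA}}-\gamma^*(\theta)\big)=\lim_{\theta\to\infty}\big(\theta\gamma^{\mathsf{FA}}-\gamma^{\mathsf{FLEX}}(\theta)\big)=\Gamma>0 .$$
*Consequently, $\gamma^*(\theta)-\gamma^{\mathsf{FLEX}}(\theta)\to0$.*

The auction procures the right total number of carriers, and its cost is the first term of (7). The pools correct the mix of lanes at total cost $O(n_1\varepsilon^3)=o(1)$. The other two terms come from fluctuations in $(S,D)$, which the shipper prices control optimally.

**Example.** In the instance that Chen et al. use for their $\Omega(\sqrt\theta)$ separation, each node has $k$ lanes, $q=0$, $x_j^*=1/(2k)$ and $\nu_{ij}=2+\ln3$. The best posted prices lose $\frac12|\mathcal N|(k+1)\ln\theta+O(1)$. With revenue curves as in Assumption 1, the optimal loss converges to $\frac12|\mathcal N|(k+7)$.

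## 6. Concluding Remarks

When all lanes bind, static prices lose order $\sqrt\theta$, the best dynamic prices lose $\kappa\ln\theta+O(1)$, and the best hybrid mechanisms lose a constant. A waiting fraction of order $\theta^{-1/2}$ is necessary and sufficient for constant loss.

Some questions remain. When some lanes do not bind, our coefficients $\underline\kappa$ and $\kappa$ differ. Theorem 1 assumes sequential IC, and a platform that conceals the booking history might need less waiting. Finally, the exponents in $\mathsf{FLEX}$ were chosen for the proof, and we make no claim about its performance in small markets.

## Appendix: Proofs

### Proofs in Section 3

**Proof of Lemma 1.** Put $E_0=e^{-\epsilon_0}$ and $E_j=e^{-\epsilon_j}x_0/x_j$. These are independent exponentials with rates $1$ and $x_j/x_0$, and $e^{t_j}=E_j/E_0$. Let $E_*=\min_{j\ge1}E_j$.

By memorylessness, $WE_*$ is a standard exponential independent of $(E_j-E_*)_{j\ge1}$. The ratio of the independent standard exponentials $WE_*$ and $E_0$ is independent of their sum. Hence $t=\ln(E_*/E_0)$ has law $F$ and is independent of the vector
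$$\omega_j=\frac{E_j-E_*}{E_0+WE_*},\qquad j=1,\dots,k .$$
The best lane is the zero coordinate of $\omega$, and it equals $j$ with probability proportional to the rate of $E_j$. This proves the distributional claims.

In these coordinates $e^{t_j}=e^t+\omega_j(1+We^t)$. Since $F/F'=1+We^t$, differentiation at fixed $\omega$ gives
$$\frac{F(t)}{F'(t)}\,\frac{\partial t_j}{\partial t}=(1+We^t)(1+W\omega_j)e^{t-t_j}=We^t+e^{t-t_j}.$$

By IC, the utility $u(C)=P(C)-a(C)\cdot C$ is convex and Lipschitz, with subgradient $-a(C)$. Along a curve of fixed $\omega$, its derivative is therefore $-\sum_ja_j\,\partial t_j/\partial t\le0$ almost everywhere. Its limit $u_\infty(\omega)$ as $t\to\infty$ is nonnegative by IR. Independence and Tonelli's theorem yield
$$\mathbb Eu=\mathbb Eu_\infty+\mathbb E\sum_ja_j\big(We^t+e^{t-t_j}\big).$$
Adding $\mathbb E[a\cdot C]$ gives (4) and its equality case.

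Next, $\psi=t+F/F'$ is increasing, and
$$\int_{-\infty}^v\psi\,dF=vF(v).\tag{8}$$
We have $\psi(0)=1/x_0$ and $\psi(0)F(0)=W$. So (4) can be rewritten as
$$\mathbb E[P-\nabla c(x)\cdot a]+W\ \ge\ \mathbb E\sum_ja_jg(t_j-t)+\mathbb E\big[(\psi(t)-\psi(0))(|a|-\mathbf 1_{t\le0})\big].\tag{9}$$
Both integrands on the right are nonnegative. By (1), $\mathbb EP$ is at least the value at $\mathbb Ea$ of the tangent plane to $c$ at $x$. The supremum over interior $x$ is $c(\mathbb Ea)$. ∎

**Proof of Proposition 1.** Stationarity gives $\mathbb ED=\theta\mathbb Ed$ and $\mathbb ES_j=\theta\lambda_j+\sum_iq_{ij}\mathbb EY_{ij}$. With the definition of $\eta$, these imply
$$\begin{aligned}\gamma^\pi&=\theta\mathbb E\tilde R(d)-\nu\cdot\mathbb E(D-Y)+(b-\nu)\cdot\mathbb EY-\sum_i\mathbb EP_i\\&=\theta\mathbb E\tilde R(d)+\theta\mu\cdot\lambda-\sum_i\mathbb EL_i .\end{aligned}$$
The same algebra at the fluid optimum gives $\gamma^{\mathsf{FA}}=\tilde R(d^*)+\mu\cdot\lambda$. This proves (5). By Lemma 1, conditionally on the state, each carrier satisfies $\mathbb E[\mu-\eta\cdot A^s+P^s]\ge B(\mathbb EA^s)\ge0$. ∎

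### Proofs in Section 4

**Proof of Proposition 2.** Let $\mathcal L$ be the loss and fix a node. Since $\eta-p^*=\mathbf 1/x_0^*$, $Y\le D$ and $L_i\ge0$, we have
$$L_i\ge\big(|x^*|S_i-|D_i|\big)^+/x_0^* .$$
Proposition 1 gives $\mathbb E|D-Y|=O(\mathcal L)$ over the network, so $\mathbb ES_i\ge\theta\bar\lambda_i^*-O(\mathcal L)$. The variable $|D_i|$ is Poisson with mean $\theta\bar\lambda_i^*|x^*|$ and is independent of $S_i$. By Jensen's inequality,
$$\mathcal L\ge\mathbb E\big(\mathbb E|D_i|-|D_i|\big)^+-O(\mathcal L)=\Omega(\sqrt\theta)-O(\mathcal L).\qquad∎$$

**Proof of Theorem 1.** Fix a node and condition on a state with $n$ carriers there. Write $H=H(x^*)$ and $\kappa_i=\frac12\operatorname{tr}(G\Sigma(x^*))$, and note that $GH^{-1}G=G$. Let $\mathcal F_s$ be the history before the node's $s$th arrival, and let $x^s=\mathbb E[A^s\mid\mathcal F_s]$. Lemma 1, applied conditionally on $\mathcal F_s$, gives
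$$L_i\ge\sum_s\mathbb EB(x^s)+\nu\cdot\mathbb E(D-Y).\tag{10}$$

*Step 1: a martingale multiplier.* Let $\chi_s$ indicate that carrier $s$ waits, and let $N_w=\sum_s\chi_s$. The instant allocation $I^s=(1-\chi_s)A^s$ is $\mathcal F_{s+1}$-measurable. Put
$$\xi^s=I^s-\mathbb E[I^s\mid\mathcal F_s],\qquad v_s=\mathbb E[\xi^{s\top}G\xi^s\mid\mathcal F_s]=\operatorname{tr}\big(G\Sigma(\mathbb E[I^s\mid\mathcal F_s])\big).$$
Since $\Sigma$ is Lipschitz on the simplex, there is a constant $K$ with
$$v_s/2\ge\kappa_i-K\|x^s-x^*\|-K\,\mathbb E[\chi_s\mid\mathcal F_s].\tag{11}$$

Let $\varepsilon=\varepsilon_0/(1+m)$ for a small constant $\varepsilon_0$. Define $\zeta^1=0$ and $\zeta^{s+1}=\zeta^s-w_sG\xi^s$, where
$$w_s=\begin{cases}1/(n-s)&\text{if }n-s\ge\varepsilon^{-2}\text{ and }\|\zeta^s\|\le\varepsilon/2,\\0&\text{otherwise.}\end{cases}$$
This martingale is supported on the binding lanes. For small $\varepsilon_0$ it always satisfies $\|\zeta^s\|\le\varepsilon$, and $\zeta^s\le\nu$ coordinatewise. Its squared increments before $s$ sum to $O(1/(n-s+1))$. Azuma's inequality therefore gives
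$$\mathbb E\|\zeta^s\|^r=O\big((n-s+1)^{-r/2}\big),\qquad r=1,2,3.\tag{12}$$

*Step 2: the demand constraint.* Let $\zeta=\zeta^{n+1}$. The martingale property gives
$$\mathbb E[\zeta\cdot D]=0,\qquad \mathbb E[(\zeta-\zeta^s)\cdot I^s]=-\mathbb E[w_sv_s].$$
Also $|(\zeta-\zeta^s)\cdot(A^s-I^s)|\le2\varepsilon\chi_s$. Writing $D=(D-Y)+\sum_sA^s$, we obtain
$$\sum_s\mathbb E[\zeta^s\cdot(x^s-x^*)]=\sum_s\mathbb E[\zeta^s\cdot A^s]\ \ge\ \sum_s\mathbb E[w_sv_s]-\nu\cdot\mathbb E(D-Y)-2\varepsilon\mathbb EN_w.\tag{13}$$
Orthogonality of the increments gives
$$\sum_{s=1}^n\mathbb E\|\zeta^s\|^2_{H^{-1}}=\sum_s(n-s)\,\mathbb E[w_s^2v_s]=\sum_s\mathbb E[w_sv_s].\tag{14}$$

*Step 3: convex duality.* The conjugate of $B(x^*+\cdot)$ grows at most linearly. Near zero it is smooth, with value $0$, gradient $0$ and Hessian $H^{-1}$ at zero. So for all $x$ in the simplex and all $y$,
$$B(x)\ge y\cdot(x-x^*)-\tfrac12\|y\|^2_{H^{-1}}-O(\|y\|^3).$$
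Take $y=\zeta^s+Kw_se$, where $e$ is a unit vector in the direction of $x^s-x^*$. Then
$$B(x^s)\ge\zeta^s\cdot(x^s-x^*)+Kw_s\|x^s-x^*\|-\tfrac12\|\zeta^s\|_{H^{-1}}^2-O\big(\|\zeta^s\|^3+w_s\|\zeta^s\|+w_s^2\big).$$
By (12), the expected error terms sum to $O(1)$. Combining (10), (11), (13) and (14), and using $w_s\le\varepsilon^2$, gives
$$L_i\ge\kappa_i\sum_s\mathbb Ew_s-O(\varepsilon\,\mathbb EN_w)-O(1).$$

For $\ell=n-s\ge\varepsilon^{-2}$, Chebyshev's inequality and (12) give $\mathbb Ew_s\ge1/\ell-O(\varepsilon^{-2}\ell^{-2})$. Thus $\sum_s\mathbb Ew_s\ge\ln^+(n\varepsilon^2)-O(1)$.

Finally, average over the state. New arrivals alone ensure $n\ge\theta\lambda_i/2$ with probability $1-e^{-\Omega(\theta)}$. The stationary mean of $\varepsilon N_w$ is at most $\varepsilon m\le\varepsilon_0$. Summing over nodes and using (5) completes the proof. ∎

### Proofs in Section 5

We first show that the safeguard keeps the network near its fluid state. Here $\|\cdot\|_4$ is the $L^4$ norm under the stationary law.

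**Lemma 2.** *Suppose a policy uses the safeguard and has $\|D-\theta d^*\|_4=O(\sqrt\theta)$. Suppose that at regular nodes $Y_i\le\hat D_i$ and $\mathbb E[\|\hat D_i-Y_i\|^4\mid S,D]=O(\theta^2)$. Then*
$$\|S-\theta\bar\lambda^*\|_4=O(\sqrt\theta),\qquad \mathbb E[L_i;\ i\text{ irregular}]=O(\theta^{-1/2}).$$

**Proof of Lemma 2.** Write $\Xi$ for any quantity whose $L^4$ norm is $O(\sqrt\theta)$. Since $y^*\le d^*$, with equality on binding lanes, $\hat D=\theta y^*+\Xi$. At regular nodes, therefore, $Y_i=\theta y_i^*+\Xi$.

At an irregular node, lane $j$ either sells out or serves every carrier whose first choice at $p^*$ is $j$. The number of such carriers is $S_ix^*_{ij}+\Xi$. With $\Delta=\sum_i(\theta\bar\lambda_i^*-S_i)^+$, it follows that
$$\sum_{ij}(\theta y^*_{ij}-Y_{ij})^+\le\Delta+\Xi,\qquad\sum_{ij}(Y_{ij}-\theta y^*_{ij})^+\le\Xi .$$

The carrier dynamics give $S'_j-\theta\bar\lambda_j^*=\sum_iq_{ij}(Y_{ij}-\theta y^*_{ij})+\Xi$. Its positive part is thus $\Xi$, and $\Delta'\le(\max q_{ij})\Delta+\Xi$. Since $\Delta'$ and $\Delta$ have the same law, Minkowski's inequality gives $\|\Delta\|_4=O(\sqrt\theta)$.

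By Markov's inequality, a node is irregular with probability $O(\theta^{-2})$. There $L_i=O(S_i+|\hat D_i|)$. Hölder's inequality bounds its contribution by $O(\theta\cdot\theta^{-3/2})$. ∎

**Proof of Theorem 2.** The safeguard only posts prices, so consider a regular node. Let $z_\ell$ be the value of $z$ with $\ell$ carriers to come, held constant after closing. Let $\ell_*$ be the value of $\ell$ at closing.

*Step 1: incentives and feasibility.* In a hedging step, $A-z$ has conditional mean zero and $f_j$ stays in $[0,N_j]$. Each holder's call probability is thus a $[0,1]$-valued martingale started at $1/2$, whatever he reported. The final rounding preserves these probabilities. So each carrier faces a menu whose terms are exactly as advertised. Giving him the best option for his report is sequentially IC.

In a recruiting step, standby on lane $j$ yields $\frac12(p_j^+-C_j)$. Instant booking yields this amount plus $\frac12(p_j^--C_j)$. On his best lane, the carrier therefore books if $C_j<p_j^-$, stands by if $p_j^-<C_j<p_j^+$, and leaves otherwise. This is ex post IR.

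His expected allocation and payment are the averages of those under posted prices $p^+$ and $p^-$. Hence his mean allocation is $z$, he stands by on lane $j$ with probability $2\varepsilon z_j$, and his mean payment is
$$\tfrac12c((1+\varepsilon)z)+\tfrac12c((1-\varepsilon)z)=c(z)+O(\varepsilon^2).\tag{15}$$

Let $a$ be the allocation promised in a pricing or recruiting step, counting standby as half a load. Then
$$z_{\ell-1}=z_\ell-\frac{a-z_\ell}{\ell-1}.$$
In a hedging step $z_{\ell-1}=z_\ell$. So $z$ is a martingale with increments at most $2/(\ell-1)$. For large $\ell_0$, both $z$ and the points $(1\pm\varepsilon)z$ used in recruiting stay within $3\delta$ of $x^*$. In particular $\rho\ge0$.

The rounding calls the floor or the ceiling of each lane's total call probability. Hence $0\le\hat D_j-Y_j\le\ell_*+1$. Azuma's inequality gives $\Pr(\ell_*\ge\ell)\le2ke^{-\Omega(\ell)}$ for $\ell>\ell_0$. Thus $\ell_*$ has bounded moments, and Lemma 2 applies.

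*Step 2: rounds and waiting.* A round that starts at $\ell'$ recruits at most $2K_0\sqrt{\ell'}$ holders in expectation. The first value of $\ell'$ is at most $n_0$, and successive values at least halve. So at most $7K_0\sqrt{n_0}=m/|\mathcal N|$ carriers wait at the node in expectation.

Let $\underline x>0$ be a lower bound on the coordinates of $z$, and put $\bar N=K_0\underline x\sqrt{\ell'}$. By binomial domination and Chernoff's bound, recruiting is completed with $N_j<\bar N/2$ with probability at most $e^{-\bar N/8}$. Otherwise, lane $j$ can end the hedging only if $f_j$ moves by more than $\bar N/4-1\ge\bar N/8$. By Kolmogorov's inequality, this has probability at most $64/(K_0\underline x)^2$.

For large $K_0$, each round therefore has a successor with conditional probability at most $1/2$. The expected number of rounds is at most two.

*Step 3: the loss.* We have $\nu\cdot(D-Y)=\nu\cdot(\hat D-Y)$, and each carrier turned away contributes $\mu$ to $L_i$. Both contributions have mean $O(1)$. The errors in (15) add up to $O(1)$ per round. Hence
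$$L_i\le\mathbb E\sum_{\ell>\ell_*}B(z_\ell)+O(1).$$
Summation by parts and $B\ge0$ give
$$\sum_{\ell>\ell_*}B(z_\ell)\le nB(z_n)+\sum_{\ell>\ell_*}(\ell-1)\big(B(z_{\ell-1})-B(z_\ell)\big).$$

In the last sum, hedging steps contribute zero. By Taylor expansion, a recruiting step contributes $O(1/\ell)$ in conditional mean, which totals $O(1)$ per round. By (2), a pricing step contributes
$$\frac{k+W(z_\ell)}{2(\ell-1)}+O(\ell^{-2}).$$
Moreover $\mathbb E|W(z_\ell)-\mu|=O(\|z_n-x^*\|+\ell^{-1/2})$. Pricing occurs only for $\max(n_0,\ell_0)<\ell\le n$. Since $\|z_n-x^*\|\ln n=O(1+n\|z_n-x^*\|^2)$, we get
$$L_i\le\frac{k+\mu}2\ln^+\frac\theta{(1+m)^2}+O\big(1+\theta\|z_n-x^*\|^2\big).$$

By Lemma 2, the last term has mean $O(1)$ on regular states, and irregular states contribute $O(\theta^{-1/2})$. The first term of (5) is zero. Summing over nodes proves the theorem. ∎

For Theorem 3 we first solve the problem of one node in one period.

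**Lemma 3.** *Suppose all lanes bind and $\delta$ is small enough. Consider a node with $n$ carriers and $x=D/n$ within $\delta$ of $x^*$. Every IC and IR mechanism has*
$$L_i\ge nB(x)+\frac1{2x_0}-o(1).$$
*For large $n$, $\mathsf{FLEX}$ is feasible and sequentially IC and IR. It has $Y=D$ with probability $1-O(n^{-2})$, and $L_i\le nB(x)+1/(2x_0)+o(1)$. The errors are uniform in $x$ and in the mechanism as $n\to\infty$.*

**Proof of Lemma 3.** We start with an order-statistic estimate. Score $n$ carriers at prices $p(x)$, and let $T=n|x|$. Then $F(t_{(T+1)})$ has law $\text{Beta}(T+1,n-T)$, and $t=\ln(F/(1-F))-\ln W$. The digamma function satisfies $\operatorname{dg}(v)=\ln v-1/(2v)+O(v^{-2})$. Therefore
$$T\,\mathbb Et_{(T+1)}=T\Big(\operatorname{dg}(T+1)-\operatorname{dg}(n-T)-\ln\frac T{n-T}\Big)=\frac1{2x_0}+O(1/n),\tag{16}$$
uniformly on compact subsets of the interior of the simplex.

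*Step 1: the lower bound.* Let $\Psi=\psi(0)+\frac12\min_j\nu_j$. By (1) and (3), for small $\delta$ we have $\eta_j+\nu_j-p_j(x)\ge\Psi$ for all $j$. Also $\mu n-\eta\cdot D+p(x)\cdot D=nB(x)$. Using (4), $g\ge0$ and $|Y|\le T$, we get
$$\begin{aligned}L_i&\ge nB(x)+\mathbb E\Big[\sum_s\psi(t^s)|A^s|+\Psi(T-|Y|)\Big]\\&\ge nB(x)+\mathbb E\sum_{r\le T}\min\big(\psi(t_{(r)}),\Psi\big).\end{aligned}$$

The event $\psi(t_{(T)})>\Psi$ requires $t_{(T)}$ to exceed a positive constant, so it has probability $e^{-\Omega(n)}$. The beta law gives $\mathbb E\psi(t_{(T)})^2=O(1)$. By Cauchy–Schwarz, removing the minimum changes the bound by $o(1)$.

Given $t_{(T+1)}$, the $T$ lower scores are independent draws from $F$ truncated at that value. By (8), $\mathbb E\sum_{r\le T}\psi(t_{(r)})=T\,\mathbb Et_{(T+1)}$. Now (16) gives the lower bound.

*Step 2: feasibility and incentives of $\mathsf{FLEX}$.* For large $n$ we have $n_1\le\min_jD_j$, and always $\|\tilde x-x\|=O(n^{-0.1})$. So the allocation is feasible whenever no auction winner is served. This covers early closing and $\Omega_0$.

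Outside $\Omega_0$, the number $N_j/2-(Z_j-\rho_j)$ lies in $[0,N_j]$. It equals $D_j-Z_j$ minus the instant bookings on lane $j$, so it is an integer. If all winners are served, lanes $2,\dots,k$ are filled exactly, and so is lane $1$ by counting totals. Otherwise $Y\le D$.

Given the outcome of the posted menu, Lemma 1 shows that $Z$ is multinomial with mean $\rho$. Hoeffding's inequality gives
$$\Pr(\|Z-\rho\|_\infty>h-2)\le e^{-\Omega(n^{0.1})}.\tag{17}$$
Cancellation is independent of $Z$, and $\Pr(\Omega_0)\ge n^{-2}$. Hence $\mathbb E[Z-\rho\mid\Omega_0]=o(1)$, and the probabilities used on $\Omega_0$ lie in $[0,1]$. Averaging over $\Omega_0$ and its complement, a member of pool $j$ goes to lane $j$ with probability $1/2-\mathbb E[Z_j-\rho_j]/N_j=1/2$. The posted menu is thus honored exactly.

Now consider a bidder, and fix the other reports and the cancellation coin. If he wins, the other winners are the $T-1$ lowest of the others, so his own report does not affect the test for being served. He faces either no offer, or the prices $p(\tilde x)$ shifted by the $T$th lowest of the other scores. Truthful reporting is dominant and IR.

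*Step 3: the cost of the posted menu.* Score the first $n_1$ carriers at $p(x)$. The vector $(t_1,\dots,t_k)$ has a continuous positive density. A carrier with $t_1\in[-2,-1]$, $|t_j-t_1|<\varepsilon$ and all other coordinates in $[0,1]$ joins pool $j$. Thus $\mathbb EN_j=\Omega(n_1\varepsilon)=\Omega(n^{17/30})$, which is of larger order than $h$. By Chernoff's bound and (17), with probability $1-O(n^{-2})$ the auction takes place, all winners are served, and $Y=D$.

For this menu, (9) is an equality. A carrier who joins pool $j$ has
$$(t_1+t_j)/2-\varepsilon\le\min(t,0).$$
In particular $t_1-t$ and $t_j-t$ are at most $2\varepsilon$. This has probability $O(\varepsilon)$, since $t_1-t_j$ is logistic. So the first term on the right of (9) is $O(\varepsilon^3)$.

The second integrand is nonzero only for pool members with $t>0$. For them $t_1,t_j\in(0,2\varepsilon]$, which has probability $O(\varepsilon^2)$, and the integrand is $O(\varepsilon)$. Writing $\bar a$ for the mean allocation, we conclude that
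$$\mathbb EP^s=\nabla c(x)\cdot\bar a-W(x)+O(\varepsilon^3).\tag{18}$$

Since $\mathbb EP^s\ge c(\bar a)$ and $H\succeq I$, (18) also gives $\|\bar a-x\|^2=O(\varepsilon^3)=O(1/n)$. The promised allocations $a^s$ are independent, and $(n-n_1)(\tilde x-x)=\sum_{s\le n_1}(x-a^s)$. Therefore
$$n\,\mathbb E\|\tilde x-x\|^2=O(n_1/n)=o(1).\tag{19}$$

*Step 4: the total cost.* Suppose first that the auction always took place and all winners were paid. By (16), its expected payment given the outcome of the menu would be
$$(n-n_1)c(\tilde x)+\frac1{2\tilde x_0}+o(1)=\nabla c(x)\cdot\rho-(n-n_1)W(x)+\frac1{2x_0}+O(n\|\tilde x-x\|^2)+o(1).$$
Add (18) for the first $n_1$ carriers, and use (1), (19) and $n_1\bar a+\mathbb E\rho=D$. The total expected payment would be $nc(x)+1/(2x_0)+o(1)$. With $Y=D$, this gives $L_i=nB(x)+1/(2x_0)+o(1)$.

The actual outcome differs on an event of probability $O(n^{-2})$, by $O(n(1+|t_{(T+1)}|))$. The beta law bounds the fourth moment of $t_{(T+1)}$. By Hölder's inequality the correction is $O(n^{-1/2})$. ∎

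**Proof of Theorem 3.** Feasibility and incentives follow from Lemma 3. For two consecutive periods in steady state, put
$$z=\frac{D-\theta d^*}{\sqrt\theta},\qquad\sigma=\frac{S-\theta\bar\lambda^*}{\sqrt\theta},\qquad u=\sqrt\theta\,(d-d^*).$$
Then
$$z'=u+e,\qquad\sigma'=Qz-\frac{Q(D-Y)}{\sqrt\theta}+\tilde e,$$
where $e$ is the centered and scaled demand noise, and $\tilde e$ is the centered and scaled noise in carrier arrivals and returns.

*Step 1: the limit system.* Take any sequence of IC and IR policies with $\theta\to\infty$ and bounded loss. By concavity, Assumption 1 and compactness, $\theta(\tilde R(d^*)-\tilde R(d))$ lies between two positive multiples of $\|u\|^2$. Proposition 1 then gives $\mathbb E\|u\|^2=O(1)$ and $\mathbb E|D-Y|=O(1)$. Since $z$ has the law of $z'$, the vector $(z,u,e,\tilde e)$ is bounded in $L^2$. Pass to a subsequence along which it converges in law.

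Given the state and $Y$, the coordinates of $e$ and $\tilde e$ are independent normalized sums of centered Poisson and Bernoulli variables. Their conditional covariance matrices converge in probability to $\operatorname{diag}(d^*)$ and $V$. By the central limit theorem, their joint conditional characteristic function converges in probability to the corresponding Gaussian one.

In the limit, therefore, $e$ and $\tilde e$ are independent centered Gaussians with these covariances, and they are independent of $(z,u)$. Moreover $z'=u+e$ has the law of $z$, $\sigma'=Qz+\tilde e$, and all second moments are finite.

*Step 2: the lower bound.* Uniformly on bounded sets of $(u,z',\sigma')$, Taylor expansion gives
$$\theta\big(\tilde R(d^*)-\tilde R(d)\big)\to\tfrac12\|u\|_J^2,\qquad\sum_iS_i'B_i(D_i'/S_i')\to\tfrac12\|z'-X\sigma'\|_M^2 .$$
All terms of (5) are nonnegative. By Lemma 3 and Fatou's lemma, the lower limit of the loss is at least
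$$\sum_i\frac1{2x^*_{i0}}+\frac12\,\mathbb E\big[\|u\|_J^2+\|z'-X\sigma'\|_M^2\big],\tag{20}$$
computed in the limit system. By independence,
$$\mathbb E\|z'-X\sigma'\|_M^2=\mathbb E\|u-XQz\|_M^2+\operatorname{tr}\big(M\operatorname{diag}(d^*)\big)+\operatorname{tr}(X^\top MXV).$$
By (6) and stationarity,
$$\mathbb E\big[\|u\|_J^2+\|u-XQz\|_M^2\big]\ \ge\ \mathbb E\|z\|_\Pi^2-\mathbb E\|u\|_\Pi^2=\operatorname{tr}\big(\Pi\operatorname{diag}(d^*)\big),$$
with equality if $u=\Phi z$. Thus (20) is at least $\Gamma$. The sequence was arbitrary, so $\liminf_\theta(\theta\gamma^{\mathsf{FA}}-\gamma^*(\theta))\ge\Gamma$.

*Step 3: attainment.* By (6) and $J\succ0$, there is $\varrho<1$ with
$$\|\Phi z\|_{J+\Pi}\le\|z\|_\Pi\le\varrho\|z\|_{J+\Pi}.$$
Under $\mathsf{FLEX}$, $u$ is either $\Phi z$ or zero, so $\|z'\|_{J+\Pi}\le\varrho\|z\|_{J+\Pi}+\|e\|_{J+\Pi}$. Stationarity and Minkowski's inequality give $\|z\|_4=O(1)$. At regular nodes, Lemma 3 gives $\mathbb E[\|D_i-Y_i\|^4\mid S,D]=O(\theta^2)$. By Lemma 2, $\|\sigma\|_4=O(1)$, and irregular nodes contribute $o(1)$ to the loss.

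By Lemma 3, the remaining terms of (5) are $O(1+\|u\|^2+\|z'\|^2+\|\sigma'\|^2)$, so they are uniformly integrable. In particular the loss is bounded, and Step 1 applies. Along every subsequence that converges in law, the loss converges to (20). Since $d^*$ is interior, $u=\Phi z$ with probability tending to one, and hence (20) equals $\Gamma$.

The loss of $\mathsf{FLEX}$ therefore converges to $\Gamma$. Together with Step 2 and $\gamma^*\ge\gamma^{\mathsf{FLEX}}$, this proves the theorem. ∎
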